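\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A Maximum Principle for Instantaneous Sobolev Regularization\\ of Bosonic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-5ex}

\begin{abstract}
Costa Rico, Gondolf and M\"obus proved that a polynomial bosonic Lindbladian with a strong enough moment drift generates a quantum Markov semigroup under which every state acquires finite moments at once. We give a short, self-contained proof of this theorem for any finite number of modes, with the same constants. It rests on one inequality for the Heisenberg generator, evaluated at vectors where an observable attains its weighted norm. This inequality yields both hypotheses of the Lumer--Phillips theorem and the propagation of the auxiliary moment, so no approximating dynamics is needed. The hypothesis also becomes weaker: for target order $k$ and polynomial degree $d$, an auxiliary order $l\geq k+d$ suffices in place of $l>k+2d$.
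\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A Markovian open quantum system is described by a master equation $\partial_t\rho=\cL(\rho)$ with a generator in Gorini--Kossakowski--Sudarshan--Lindblad (GKSL) form \cite{GKS,Lindblad},
\begin{equation}\label{eq:GKSL}
    \cL(\rho)=G\rho+\rho G^\dagger+\sum_{j=1}^J L_j\rho L_j^\dagger,
    \qquad G=-iH-\frac12\sum_{j=1}^J L_j^\dagger L_j .
\end{equation}
In bosonic models, $H$ and the $L_j$ are polynomials in creation and annihilation operators. They are unbounded, and \eqref{eq:GKSL} may then fail to define a trace-preserving evolution \cite{Davies}. The usual remedy is a Lyapunov inequality $\cL^*(M)\leq\omega M$ for a reference operator $M$ \cite{CF}.

Taking for $M$ the powers of $N+\1$, where $N$ is the number operator, Gondolf, M\"obus and Rouz\'e \cite{GMR} constructed quantum Markov semigroups (QMS) that preserve finite moments. Costa Rico, Gondolf and M\"obus \cite{CGM} then showed that a stronger inequality produces moments. In one mode their condition reads
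\begin{equation}\label{eq:intro-drift}
    \tr[(N+\1)^k\cL(\rho)]\leq-\mu\tr[(N+\1)^{k+\delta}\rho]+c .
\end{equation}
Together with a Lyapunov inequality at a higher order $l$, it implies that the $k$th moment of every initial state is bounded at time $t>0$ by
\begin{equation}\label{eq:B}
    B_k(t)=\Bigl(\frac{k}{\delta\mu t}\Bigr)^{k/\delta}+\Bigl(\frac c\mu\Bigr)^{k/(k+\delta)} .
\end{equation}
This \emph{instantaneous Sobolev regularization} settled a question of Robin and Rouchon \cite{RR}. Its multi-mode form \cite[Thm.~3.12]{CGM} is the main theorem of that paper, and it has since been used to prove Lieb--Robinson bounds \cite{LM}.

Once \eqref{eq:intro-drift} is known along trajectories, \eqref{eq:B} is a scalar estimate. The difficulty lies in constructing the semigroup and controlling its trajectories. The only proof of the theorem that we know of does this by approximation \cite[Thm.~3.7 and App.~D]{CGM}. It builds cutoff semigroups, bounds them in three norms, estimates the error of the cutoff resolvents, applies the Lumer--Phillips and Trotter--Kato theorems, and then recovers invariance and strong continuity at order $l$ from positive inputs.

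We replace the approximation by a maximum principle. To see the idea, let $\cL^*(M)\leq\omega M$, and suppose that $\cL^*(X)=\lambda X$ for some $\lambda>\omega$ and some bounded self-adjoint $X\neq0$. Since $M^{-1}$ is compact, we can rescale $X$ so that $M-X$ is positive and has a null vector $u$. The terms containing $G$ vanish at $u$, and we get the contradiction
\begin{equation*}
    0\leq\sum_j\langle L_ju,(M-X)L_ju\rangle=\langle u,\cL^*(M-X)u\rangle\leq(\omega-\lambda)\langle u,Mu\rangle<0 .
\end{equation*}
The equation $u=M^{-1}Xu$ supplies the regularity that this computation needs, provided $M$ grows fast enough. Lemma~\ref{lem:max} is the version for general $X$. It gives dissipativity, dense range and the bound at order $l$. Complete positivity and strong continuity at order $l$ then take a few lines each. Theorems~\ref{thm:generation} and~\ref{thm:main} contain \cite[Thms.~3.7 and 3.12]{CGM} and their single-mode cases, with $l>k+2d$ relaxed to $l\geq k+d$.

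Several ideas are borrowed. Applying Lumer--Phillips in weighted trace norms comes from \cite{GMR,CGM}. The link between conservativity and bounded solutions of $\cL^*(X)=\lambda X$ is classical \cite{Davies,CF}. So is the positivity of a bounded generator at null vectors \cite{Kossakowski,Lindblad,EHO}. Testing a deficiency element against the inverse of the reference operator is the device in the Faris--Lavine proof of Nelson's commutator theorem \cite{FL}; see \cite[App.~B]{vL} for a version for contraction semigroups on Hilbert space. Our contribution is to carry out this test for observables, at a norm-attaining pair of vectors, and to derive the generation theorem from it. The scalar step (Proposition~\ref{prop:scalar}) is not new. It follows \cite{CGM}, and its differential inequality is the one in Ghidaglia's lemma \cite[Ch.~III, Lem.~5.1]{Temam}.

Section~\ref{sec:prelim} fixes the spaces and assumptions. Section~\ref{sec:main} proves the maximum principle and deduces generation and regularization. Section~\ref{sec:application} treats two-photon dissipation, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{appx:weights} verifies the elementary mapping properties of the weights. No result of \cite{GMR,CGM} is used.

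\section{Preliminaries}\label{sec:prelim}

Let $V$ be a finite set of $m\geq1$ modes. The Fock space $\cH$ has the orthonormal basis $|\boldsymbol n\rangle$, $\boldsymbol n\in\mathbb N_0^V$, and $N_i=a_i^\dagger a_i$. We write $\cH_f$ for the span of this basis, $\cT_f$ for the finitely supported matrices, and $\cT_1$ for the trace class. A QMS is a $C_0$-semigroup of completely positive, trace-preserving maps on $\cT_1$. A Banach space continuously embedded in $\cT_1$ is \emph{admissible} if the QMS restricts to a $C_0$-semigroup on it.

\begin{assum}[Polynomial generator]\label{assum:poly}
The map $\cL:\cT_f\to\cT_f$ is given by \eqref{eq:GKSL}, where $H,L_1,\dots,L_J$ are polynomials of degree at most $d\geq1$ in the $a_i$ and $a_i^\dagger$, and $H$ is symmetric on $\cH_f$.
\end{assum}

This assumption is in force whenever $\cL$ appears. For an arbitrary infinite matrix $X$, define the matrix $\cL^*(X)$ by
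\begin{equation}\label{eq:dual}
    \langle w,\cL^*(X)u\rangle=\langle Gw,Xu\rangle+\langle X^\dagger w,Gu\rangle+\sum_j\langle L_jw,XL_ju\rangle,
    \qquad u,w\in\cH_f .
\end{equation}
All sums are finite, $\cL^*(\1)=0$, and $\tr[X\cL(x)]=\tr[\cL^*(X)x]$ for $x\in\cT_f$.

To each center $v\in V$ are attached numbers $\alpha_{v,i}>0$ with $\sum_i\alpha_{v,i}=1$. We fix $v$, drop it from the notation, and set
\begin{equation*}
    M_s=\sum_{i\in V}\alpha_{v,i}(N_i+\1)^s,\qquad M_{-s}=M_s^{-1},\qquad s\geq0 .
\end{equation*}
In one mode, $M_s=(N+\1)^s$. These diagonal weights increase with $s$. They define norms on vectors, on trace-class operators and on observables:
\begin{equation*}
    |u|_s=\|M_s^{1/2}u\|,\qquad
    \|x\|_{W^s}=\|M_s^{1/2}xM_s^{1/2}\|_1,\qquad
    \|X\|_{\cO^s}=\|M_s^{-1/2}XM_s^{-1/2}\|_\infty .
\end{equation*}
Let $\cH^s$, $W^s$ and $\cO^s$ be the spaces of sequences or matrices for which these are finite, and set each norm equal to $+\infty$ outside its space. We use $W^s$ only for $s\geq0$; it is the Sobolev space $W_v^{s,1}$ of \cite{CGM}, and $W^0=\cT_1$. The spaces $\cH^s$ and $W^s$ shrink as $s$ grows, while $\cO^s$ expands. The space $\cH^{-s}$ is dual to $\cH^s$, and $\cO^s$ consists of the bounded maps $\cH^s\to\cH^{-s}$, or equivalently the bounded forms on $\cH^s$. Every form below is the continuous extension of its values on $\cH_f$.

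Since $W^s$ is an isometric copy of $\cT_1$, the familiar properties of the trace class carry over. The subspace $\cT_f$ is dense in $W^s$, and the states in $\cT_f$ are dense among the states in $W^s$. The dual of $W^s$ is $\cO^s$ under the trace pairing. Because $\cT_1$ is the dual of the compact operators, in which $\cT_f$ is dense,
\begin{equation}\label{eq:sup}
    \|x\|_{W^s}=\sup\bigl\{|\tr[Xx]|:X\in\cT_f,\ \|X\|_{\cO^s}\leq1\bigr\},\qquad x\in\cT_1 .
\end{equation}
In particular, $\|\cdot\|_{W^s}$ is lower semicontinuous on $\cT_1$. For $x\geq0$ it equals the moment $\tr[M_sx]$.

\begin{lem}[Mapping properties]\label{lem:weights}
Let $s\geq0$.
\begin{enumerate}
    \item[(i)] For every real $r$, the weight $M_s$ is an isomorphism $\cH^r\to\cH^{r-2s}$.
    \item[(ii)] If $X\in\cO^{s-d}$, then $M_s^{-1/2}XM_s^{-1/2}$ is compact.
    \item[(iii)] If $X\in\cO^{s-d}$, or if $X$ is diagonal with $0\leq X\leq M_s$, then $\cL^*(X)\in\cO^{s+d}$ and \eqref{eq:dual} holds for all $u,w\in\cH^{s+d}$. In the diagonal case, $\|\cL^*(X)\|_{\cO^{s+d}}$ is bounded independently of $X$.
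\end{enumerate}
\end{lem}
\begin{proof}
This is a count of powers of the total number operator; see Appendix~\ref{appx:weights}.
\end{proof}

The two moment conditions of \cite{CGM} are the following.

\begin{assum}[Stability at order $s\geq0$]\label{assum:stab}
For some $\omega_s\geq0$ and all states $\rho\in\cT_f$,
\begin{equation*}
    \tr[M_s\cL(\rho)]\leq\omega_s\tr[M_s\rho] .
\end{equation*}
\end{assum}

\begin{assum}[Regularization at order $k>0$]\label{assum:reg}
For some $\delta,\mu>0$, $c\geq0$ and all states $\rho\in\cT_f$,
\begin{equation*}
    \tr[M_k\cL(\rho)]\leq-\mu\tr[M_{k+\delta}\rho]+c .
\end{equation*}
\end{assum}

Stability always holds at order $0$, with $\omega_0=0$. Since $M_k\geq\1$, regularization at order $k$ implies stability at order $k$, with $\omega_k=c$. By Lemma~\ref{lem:weights}(iii) and continuity, stability at order $s$ gives
\begin{equation}\label{eq:form}
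    \langle u,\cL^*(M_s)u\rangle\leq\omega_s|u|_s^2,\qquad u\in\cH^{s+d}.
\end{equation}

We rely on three textbook results.
\begin{itemize}
    \item \emph{Lumer--Phillips} \cite[Thm.~II.3.15]{EN}. Let $A$ be densely defined on a Banach space. Suppose that $\|(\lambda-A)x\|\geq(\lambda-\omega)\|x\|$ for all $\lambda>\omega$ and all $x$ in its domain, and that $\lambda-A$ has dense range for one $\lambda>\omega$. Then $A$ is closable, and its closure generates a $C_0$-semigroup of norm at most $e^{\omega t}$.
    \item \emph{Euler's formula} \cite[Cor.~III.5.5]{EN}. If $R_\lambda$ is the resolvent of the generator of a $C_0$-semigroup $(T_t)$, then $T_tx=\lim_{n\to\infty}(\frac ntR_{n/t})^nx$.
    \item \emph{Kraus representation} \cite{Kraus}. A completely positive, trace-preserving map on $\cT_1$ has the form $x\mapsto\sum_jK_jxK_j^\dagger$, with bounded $K_j$ and convergence in trace norm.
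\end{itemize}

\section{Sobolev regularizing QMS}\label{sec:main}

\subsection{A maximum principle}

\begin{lem}[Maximum principle]\label{lem:max}
Assume stability at order $s$. Let $X\in\cO^{s-d}$ and $u,w\in\cH^s$ satisfy
\begin{equation*}
    \langle w,Xu\rangle=\|X\|_{\cO^s}=|u|_s=|w|_s=1 .
\end{equation*}
Then $u,w\in\cH^{s+d}$ and $\re\langle w,\cL^*(X)u\rangle\leq\omega_s$.
\end{lem}
\begin{proof}
The contraction $M_s^{-1/2}XM_s^{-1/2}$ has matrix element $1$ between the unit vectors $M_s^{1/2}w$ and $M_s^{1/2}u$. The equality case of Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:contact}
    Xu=M_sw,\qquad X^\dagger w=M_su .
\end{equation}
The left-hand sides lie in $\cH^{d-s}$, because $X\in\cO^{s-d}$. Hence $u,w\in\cH^{s+d}$ by Lemma~\ref{lem:weights}(i), and \eqref{eq:dual} applies to $u$ and $w$. Substitute \eqref{eq:contact} into its first two terms, and use $|\langle L_jw,XL_ju\rangle|\leq|L_jw|_s|L_ju|_s$ in the others. Then
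\begin{align*}
    \re\langle w,\cL^*(X)u\rangle
    &\leq\re\langle Gw,M_sw\rangle+\re\langle M_su,Gu\rangle+\frac12\sum_j\bigl(|L_jw|_s^2+|L_ju|_s^2\bigr)\\
    &=\frac12\langle w,\cL^*(M_s)w\rangle+\frac12\langle u,\cL^*(M_s)u\rangle\leq\omega_s
\end{align*}
by \eqref{eq:form}.
\end{proof}

The lemma gives one resolvent estimate in the Schr\"odinger picture and one in the Heisenberg picture.

\begin{cor}\label{cor:apriori}
Assume stability at order $s$, and let $\lambda>\omega_s$. Then
\begin{align}
    \|(\lambda-\cL)x\|_{W^s}&\geq(\lambda-\omega_s)\|x\|_{W^s}, && x\in\cT_f,\label{eq:schr}\\
    \|(\lambda-\cL^*)X\|_{\cO^s}&\geq(\lambda-\omega_s)\|X\|_{\cO^s}, && X\in\cO^{s-d}.\label{eq:heis}
\end{align}
\end{cor}
\begin{proof}
For \eqref{eq:schr}, let $x\neq0$. The singular value decomposition of $M_s^{1/2}xM_s^{1/2}$ gives a finite sum $x=\sum_i\sigma_i\ketbra{u_i}{w_i}$ with $\sigma_i>0$ and $\sum_i\sigma_i=\|x\|_{W^s}$, where $(u_i)$ and $(w_i)$ lie in $\cH_f$ and are orthonormal families in $\cH^s$. The matrix $X=\sum_i\ketbra{M_sw_i}{M_su_i}\in\cT_f$ satisfies the hypothesis of Lemma~\ref{lem:max} with each pair $u_i,w_i$. Thus
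\begin{equation*}
    \|(\lambda-\cL)x\|_{W^s}\geq\re\tr[X(\lambda-\cL)x]
    =\sum_i\sigma_i\bigl(\lambda-\re\langle w_i,\cL^*(X)u_i\rangle\bigr)\geq(\lambda-\omega_s)\|x\|_{W^s}.
\end{equation*}

For \eqref{eq:heis}, we may assume that $\|X\|_{\cO^s}=1$ and that $Y=(\lambda-\cL^*)X$ lies in $\cO^s$. The operator $M_s^{-1/2}XM_s^{-1/2}$ is compact by Lemma~\ref{lem:weights}(ii), so it attains its norm. This provides $u,w$ as in Lemma~\ref{lem:max}, and $\|Y\|_{\cO^s}\geq\re\langle w,Yu\rangle\geq\lambda-\omega_s$.
\end{proof}

\subsection{Generation theory}

\begin{thm}[Generation]\label{thm:generation}
Assume stability at two real orders $k\geq0$ and $l\geq k+d$. Then the closure of $(\cL,\cT_f)$ in $\cT_1$ generates a QMS $(T_t)_{t\geq0}$. The spaces $W^k$ and $W^l$ are admissible, with
\begin{equation}\label{eq:growth}
    \|T_t\|_{W^s\to W^s}\leq e^{\omega_st},\qquad s\in\{k,l\},\quad t\geq0 .
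\end{equation}
The generator on $W^k$ is the closure of $(\cL,\cT_f)$ in $W^k$.
\end{thm}
\begin{proof}
\emph{Orders $0$ and $k$.} Let $q\in\{0,k\}$ and $\lambda>\max\{\omega_k,\omega_l\}$. If $X\in(W^q)^*=\cO^q$ annihilates $(\lambda-\cL)\cT_f$, then $(\lambda-\cL^*)X=0$. Since $\cO^q\subset\cO^{l-d}$, estimate \eqref{eq:heis} at order $l$ forces $X=0$. So $(\lambda-\cL)\cT_f$ is dense in $W^q$. By \eqref{eq:schr} at order $q$ and Lumer--Phillips, the closure of $(\cL,\cT_f)$ in $W^q$ generates a $C_0$-semigroup of norm at most $e^{\omega_qt}$.

Write $T_t$ for the contraction semigroup on $\cT_1$ and $R_\lambda$ for its resolvent. Its generator extends the generator on $W^k$, so the two resolvents agree on $W^k$. By Euler's formula, so do the two semigroups.

\emph{Markov property.} We have $\tr\cL(x)=0$ on the core $\cT_f$, so $T_t$ preserves the trace. For $\rho\geq0$, contractivity gives $\|T_t\rho\|_1\leq\tr\rho=\tr T_t\rho$, which forces $T_t\rho\geq0$. Everything so far remains valid on $\cH\otimes\mathbb C^n$, with $G$, $L_j$ and $M_s$ tensored with the identity. The closure is then taken block by block, so the resulting positive semigroup is $T_t\otimes\mathrm{id}_n$. Hence $T_t$ is completely positive.

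\emph{Order $l$.} Let $\lambda>\omega_l$ and $X\in\cT_f$. The bounded operator $Z=R_\lambda^*X\in\cO^0\subset\cO^{l-d}$ solves $(\lambda-\cL^*)Z=X$, because $\tr[Z(\lambda-\cL)x]=\tr[Xx]$ for all $x\in\cT_f$. Hence $\|Z\|_{\cO^l}\leq\|X\|_{\cO^l}/(\lambda-\omega_l)$ by \eqref{eq:heis}. Since $\tr[XR_\lambda x]=\tr[Zx]$, formula \eqref{eq:sup} gives
\begin{equation*}
    \|R_\lambda x\|_{W^l}\leq(\lambda-\omega_l)^{-1}\|x\|_{W^l},\qquad x\in W^l .
\end{equation*}
Euler's formula and lower semicontinuity now yield \eqref{eq:growth} at order $l$. For $x\in\cT_f$ we have $T_tx-x=\int_0^tT_r\cL(x)\,dr$ in $\cT_1$, with $\cL(x)\in\cT_f$. So \eqref{eq:sup} and \eqref{eq:growth} give $\|T_tx-x\|_{W^l}\leq te^{\omega_lt}\|\cL(x)\|_{W^l}$. Strong continuity on $W^l$ follows by density.
\end{proof}

\subsection{Regularization theory}

We first treat a given QMS, as in \cite[Thms.~3.4 and 3.11]{CGM}. Recall $B_k(t)$ from \eqref{eq:B}.

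\begin{prop}\label{prop:scalar}
Let $(T_t)_{t\geq0}$ be a QMS, and let $k,\delta,\mu>0$ and $c\geq0$. Suppose that, for every state $\rho\in\cT_f$, the function $y(t)=\tr[M_kT_t\rho]$ is finite and locally absolutely continuous on $[0,\infty)$, with
\begin{equation}\label{eq:trajectory}
    y'(t)\leq-\mu\tr[M_{k+\delta}T_t\rho]+c
\end{equation}
almost everywhere. Then $\|T_t\|_{\cT_1\to W^k}\leq B_k(t)$ for all $t>0$.
\end{prop}
\begin{proof}
Put $p=1+\delta/k$. Jensen's inequality for the probability weights $\alpha_{v,i}\langle\boldsymbol n|T_t\rho|\boldsymbol n\rangle$ turns \eqref{eq:trajectory} into $y'\leq c-\mu y^p$. Write $B_k=g+(c/\mu)^{1/p}$. Then $g'=-\mu g^p$ and $B_k^p\geq g^p+c/\mu$, so $B_k'\geq c-\mu B_k^p$. Thus $y-B_k$ is nonincreasing on every interval where it is positive. It is negative for small $t>0$, so $y\leq B_k$.

Now let $K_j$ be Kraus operators of $T_t$. We have just shown that $\sum_j|K_ju|_k^2\leq B_k(t)$ for unit vectors $u\in\cH_f$. For two such vectors, Cauchy--Schwarz gives
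\begin{equation*}
    \|T_t(\ketbra uw)\|_{W^k}\leq\sum_j|K_ju|_k\,|K_jw|_k\leq B_k(t) .
\end{equation*}
By the singular value decomposition, $\|T_tx\|_{W^k}\leq B_k(t)\|x\|_1$ for $x\in\cT_f$. Density and lower semicontinuity extend this to $\cT_1$.
\end{proof}

\begin{thm}[Generation and regularization]\label{thm:main}
Let $\cL$ satisfy Assumption~\ref{assum:poly}, Assumption~\ref{assum:reg} at an order $k>0$, and Assumption~\ref{assum:stab} or~\ref{assum:reg} at an order $l\geq k+d$. Then the closure of $(\cL,\cT_f)$ generates a QMS with all the properties in Theorem~\ref{thm:generation}, and
\begin{equation*}
    \|T_t\|_{\cT_1\to W^k}\leq\Bigl(\frac{k}{\delta\mu t}\Bigr)^{k/\delta}+\Bigl(\frac c\mu\Bigr)^{k/(k+\delta)},\qquad t>0 ,
\end{equation*}
where $\delta,\mu,c$ are the constants at order $k$.
\end{thm}
\begin{proof}
Stability holds at orders $k$ and $l$, so Theorem~\ref{thm:generation} applies. Let $\rho\in\cT_f$ be a state. Its orbit $\rho_t=T_t\rho$ is continuous in $W^l$, and hence in $W^{k+d}$. Let $X_R$ be $M_k$ with its entries at total occupation above $R$ set to zero. Both $X_R$ and $\cL^*(X_R)$ lie in $\cT_f$, so the identity $\tr[X_R\cL(x)]=\tr[\cL^*(X_R)x]$ extends from $\cT_f$ to the closure of $\cL$. Therefore
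\begin{equation*}
    \tr[X_R\rho_t]=\tr[X_R\rho]+\int_0^t\tr[\cL^*(X_R)\rho_r]\,dr .
\end{equation*}
As $R\to\infty$, the matrices $\cL^*(X_R)$ tend to $\cL^*(M_k)$ entrywise. They are bounded in $\cO^{k+d}$ by Lemma~\ref{lem:weights}(iii), so they converge weak*. By dominated convergence, $y(t)=\tr[M_k\rho_t]$ is continuously differentiable with $y'(t)=\tr[\cL^*(M_k)\rho_t]$.

Assumption~\ref{assum:reg} says that $\tr[\cL^*(M_k)\sigma]+\mu\tr[M_{k+\delta}\sigma]\leq c$ for states $\sigma\in\cT_f$. On the states in $W^{k+d}$, the first term is continuous and the second is lower semicontinuous. So the inequality holds for $\sigma=\rho_t$. This is \eqref{eq:trajectory}, and Proposition~\ref{prop:scalar} completes the proof.
\end{proof}

If Assumption~\ref{assum:reg} holds at an unbounded set of orders, Theorem~\ref{thm:main} applies at each of them. Then $T_t$ maps $\cT_1$ boundedly into every $W^s$ for all $t>0$.

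It remains to vary the center. Restore the index $v$, and let $W^s_{\max}=\bigcap_vW^s_v$ with the norm $\max_v\|\cdot\|_{W^s_v}$.

\begin{cor}[All centers]\label{cor:max}
Suppose that the hypotheses of Theorem~\ref{thm:generation}, Proposition~\ref{prop:scalar} or Theorem~\ref{thm:main} hold at every center, in the last two cases with common $\delta,\mu,c$. Then the respective conclusions hold with $W^s_{\max}$ in place of $W^s$ and $\max_v\omega_{v,s}$ in place of $\omega_s$. The bounds depend on $V$ only through these constants.
\end{cor}
\begin{proof}
The semigroup on $\cT_1$ does not depend on $v$. The centered norms are equivalent by \eqref{eq:comparison} below, so admissibility and the core property carry over. For the bounds, take the maximum of the centered estimates over $v$.
\end{proof}

\section{Application to two-photon dissipation}\label{sec:application}

We illustrate the theorem on the example raised in \cite{RR} and first treated in \cite{CGM}: one mode, $H=0$, and the single jump operator $a^2$, so that $d=2$. For $k\geq1$, the matrix $\cL^*(M_k)$ is diagonal. Its entries vanish for $n\leq1$, and for $n\geq2$ they are
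\begin{equation*}
    -n(n-1)\bigl((n+1)^k-(n-1)^k\bigr)\leq-2n(n-1)(n+1)^{k-1}.
\end{equation*}
Since $2n(n-1)\geq(n+1)^2$ for $n\geq5$, Assumption~\ref{assum:reg} holds at every order $k\geq1$, with $\delta=\mu=1$ and $c=5^{k+1}$. Theorem~\ref{thm:main} with $l=k+2$ gives
\begin{equation*}
    \|T_t\|_{\cT_1\to W^k}\leq(k/t)^k+5^k,\qquad t>0 .
\end{equation*}
For the cat-code and lattice models in \cite[Secs.~4 and 5]{CGM}, Assumption~\ref{assum:reg} is verified there, and Theorem~\ref{thm:main} applies in the same way.

\section{Conclusion}\label{sec:conclusion}

The generation theory behind instantaneous Sobolev regularization reduces to one inequality at a norm-attaining pair of vectors. Applied to the singular vectors of a finite matrix, it gives dissipativity. Applied to the top singular vectors of a compact weighted observable, it gives the core property and the auxiliary moment bound. The gap $l-k\geq d$ is what makes these vectors regular enough for the computation. We do not know the smallest gap for which Theorem~\ref{thm:generation} remains true.

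\appendix

\section{Mapping properties of the weights}\label{appx:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $S=\1+\sum_iN_i$. On each Fock vector, $S/m\leq\max_i(N_i+\1)\leq S$. Hence
\begin{equation}\label{eq:comparison}
    \bigl(\min_i\alpha_{v,i}\bigr)\,m^{-s}S^s\leq M_s\leq S^s,\qquad s\geq0 .
\end{equation}
So $M_r$ is comparable to $S^r$ for every real $r$, which proves (i). It also shows that the diagonal operator $C=M_s^{-1/2}M_{s-d}^{1/2}$ is comparable to $S^{-d/2}$, and hence compact. Now (ii) follows from
\begin{equation*}
    M_s^{-1/2}XM_s^{-1/2}=C\bigl(M_{s-d}^{-1/2}XM_{s-d}^{-1/2}\bigr)C .
\end{equation*}

For (iii), note that $a_i$ and $a_i^\dagger$ are weighted shifts with coefficients at most $S^{1/2}$, and that they change $S$ by at most a factor of $2$. They are therefore bounded $\cH^r\to\cH^{r-1}$ for every real $r$. Consequently $G:\cH^{s+d}\to\cH^{s-d}$ and $L_j:\cH^{s+d}\to\cH^s$ are bounded. For either kind of $X$, both $X$ and $X^\dagger$ are bounded as maps $\cH^{s+d}\to\cH^{d-s}$ and $\cH^s\to\cH^{-s}$. In the diagonal case their norms are at most those of $M_s$. So each term of \eqref{eq:dual} is a bounded form on $\cH^{s+d}$, with the stated uniformity.
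\end{proof}

\end{document}
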